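# Critical initial position and scaling laws of noise enhanced stability with colored noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the escape time of an overdamped particle that starts beyond the barrier of a cubic metastable potential and is driven by colored Gaussian noise of intensity $D$. We prove that a critical initial position $x_c$ exists for every correlation time $\tau_c$, and we give a variational formula for it. As $D\to0$, the mean escape time diverges exponentially below $x_c$. Above $x_c$ it tends to the deterministic time from above. For Ornstein–Uhlenbeck noise started at zero we also prove that: (i) $x_c$ decreases strictly with $\tau_c$, and its distance from the barrier top vanishes as $\tau_c^{-1/2}$; (ii) for strong color the maximum of the mean escape time has height of order $\tau_c^{1/2}$ and lies at $D\asymp\tau_c^2$; (iii) at large noise the mean escape time decays as $D^{-2/15}$, and for strong color the enhancement extends up to $D\asymp\tau_c^{23/4}$.

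## 1 Introduction

Noise can lengthen the life of an unstable state by pushing the system into a neighboring well. This is one form of noise enhanced stability (NES) [1,2]. For white noise the mean escape time is given by quadratures. It diverges as $D\to0$ when the initial position lies between the barrier top and a critical point $x_c$, at which the barrier for entering the well equals the barrier for leaving it [2,3].

Fiasconaro, Valenti and Spagnolo [4] simulated this problem with Ornstein–Uhlenbeck (OU) noise. They found enhancement at every position sampled, a higher and displaced maximum, and an NES region up to twelve decades wide. Their main conclusion was that $x_c$ is absent for strong color. Later simulations by Fiasconaro and Spagnolo [5], with $\tau_c\le1$, showed $x_c$ moving to lower values and the divergent regime tending to disappear. We know of no analytical treatment of these observations. The colored-noise theory of activation [6–8] concerns escape from the bottom of the well, which is only one of the two rare events that compete here.

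In this work we obtain:

1. the exponential rate of every moment of the escape time, and a proof of NES for every unstable initial position, for a class of Gaussian noises that includes all OU noises;
2. a comparison theorem showing that color lowers $x_c$ without ever removing it, which corrects the conclusion of [4];
3. the exponents for the height, position and width of the NES region.

We use the classical relation between the Riccati and Schrödinger equations [9]. Our variational problem for leaving the well is the optimal fluctuation problem of disordered systems [10], and its value is the activation action studied in [6–8].

## 2 The model

As in [4], we take
$$\dot x=-U'(x)+\eta(t),\qquad U=ax^2-bx^3,\qquad d\eta=-\frac{\eta}{\tau_c}dt+\frac{\sqrt D}{\tau_c}dW .$$
The barrier top is $x_m=2a/3b$. Put $y=2x/x_m-1$ and measure time in units of $1/a$. Then
$$\dot y=y^2-1+\sqrt\varepsilon\,\zeta(t),\qquad \varepsilon=\frac{4D}{ax_m^2},\qquad\tau=a\tau_c. \tag{1}$$
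The well is at $y=-1$ and the barrier top at $y=1$. The parameters of [4] give $y=2x-1$ and $\tau=0.3\tau_c$.

The particle starts at $y_0>1$. Let $T$ be its first passage time at $y_F\in(y_0,\infty)$, and let $T_0$ be the value of $T$ at $\varepsilon=0$. In [4], $y_F=39$.

We allow any noise of the form
$$\zeta(t)=\int_{t_*}^t g(t-r)\,dW(r),\qquad t_*\in\{0,-\infty\},$$
where the filter $g>0$ has bounded variation on $[0,\infty)$ and $\int g=1$. OU noise has $g(u)=e^{-u/\tau}/\tau$. The choice $t_*=0$ is the preparation $\eta(0)=0$ written in [4], and $t_*=-\infty$ gives stationary noise.

We have $\langle(\zeta(t+u)-\zeta(t))^2\rangle\le Cu$. Hence, on intervals of a given length, the supremum and the $\frac13$-Hölder seminorm of $\zeta$ have Gaussian tails, uniformly in the position of the interval.

**Variational quantities.** Write $\|\phi\|^2=\int(\dot\phi^2+\phi^2)$, the integral being over the domain of $\phi$, and set $G\rho(r)=\int_0^\infty g(u)\rho(r+u)\,du$. For $\phi\in H^1(\mathbb R)$ and $\psi\in H^1(0,\infty)$ define
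$$N(\phi)=\|G(\phi^2)\|_{L^2(\mathbb R)},\qquad N_+(\psi)=\|G(\psi^2)\|_{L^2(t_*,\infty)},$$
with $\psi^2$ extended by zero. Thus $N_+(\psi)$ is the standard deviation of $\int_0^\infty\zeta\psi^2dt$, and $N$ is its stationary analogue on the line. Put
$$\Lambda=\inf_{\phi\ne0}\frac{\|\phi\|^2}{N(\phi)},\qquad Q(\lambda)=\min_{\psi(0)=1}\big[\|\psi\|^2+\lambda N_+(\psi)\big]. \tag{2}$$

Since $N(\phi)\le\|\phi^2\|_2\le\|\phi\|^2$, we have $\Lambda>0$. The minimum is attained, by weak compactness and Fatou's lemma. The function $Q$ is concave, continuous and strictly increasing, with $Q(0)=1$. It is unbounded, for otherwise a weak limit of minimizers would have $\psi(0)=1$ and $N_+(\psi)=0$. We can therefore define
$$\lambda_0=Q^{-1}(y_0),\qquad y_c^{(n)}=Q(\sqrt n\,\Lambda),\qquad y_c=y_c^{(1)}. \tag{3}$$

**Tools.** If $\dot y=y^2-1+v$ on $[t',t'']$, differentiating $y\psi^2$ gives
$$\int_{t'}^{t''}\!(\dot\psi^2+\psi^2-v\psi^2)\,dt+\big[y\psi^2\big]_{t'}^{t''}=\int_{t'}^{t''}\!(\dot\psi+y\psi)^2dt\ \ge0 . \tag{4}$$
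Besides the Cameron–Martin and Girsanov formulas, we use four published results.

* **(A)** [11] Let $M$ be the a.s. finite supremum of a separable centered Gaussian family with variances at most $\sigma^2$. Then $P(M>\langle M\rangle+z)\le e^{-z^2/2\sigma^2}$ for $z>0$.
* **(B)** [12, Theorem 1] If a centered Gaussian vector $(Z_j)$ has covariance $\Sigma\le p\,\mathrm{diag}\,\Sigma$, then $P(Z_j\le z_j\ \forall j)\le\prod_jP(Z_j\le z_j)^{1/p}$.
* **(C)** [13] For Gaussian variables with nonnegative covariances, two decreasing events are positively correlated. By approximation this applies to Brownian paths.
* **(D)** [14] The event $A_s(z)=\{\int_0^rW<z\ \forall r\le s\}$ has probability $\asymp\min(1,z^{1/6}s^{-1/4})$.

The symbol $\asymp$ means that the ratio is bounded above and below by positive constants. The constants $c,C>0$ may change from line to line.

## 3 Results and Comments

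### 3.1 Weak noise

Let $y_d(t)$ be the deterministic trajectory and $w=1/(y_d^2-1)$. Define
$$J(t)=\int_0^t\langle\zeta(t)\zeta(r)\rangle w(r)\,dr,\qquad \gamma=w(T_0)J(T_0)-\int_0^{T_0}\dot w\,J\,dt .$$
The covariance is positive and $w$ is positive and decreasing, so $\gamma>0$.

**Theorem 1.** *(a) If $n\ge1$ and $y_F>1+\sqrt{2n}$, then*
$$\lim_{\varepsilon\to0}\varepsilon\ln\langle T^n\rangle=\tfrac12\max(n\Lambda^2-\lambda_0^2,\,0).$$
*Thus $\langle T^n\rangle$ diverges exponentially if and only if $y_0<y_c^{(n)}$, and $y_c^{(n)}>1$.*

*(b) For all $1<y_0<y_F$ and small $\varepsilon$, $\langle T\rangle\ge T_0+\gamma\varepsilon-C\varepsilon^{7/6}$. If $y_0>y_c$, then $\langle T\rangle=T_0+\gamma\varepsilon+O(\varepsilon^{7/6})$.*

Here $\lambda_0^2/2$ is the action for entering the well and $\Lambda^2/2$ is the action for leaving it. We first describe the optimal way in.

**Lemma 1.** *For $\lambda>0$ let $\psi\ge0$ be a minimizer for $Q(\lambda)$, and put*
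$$f=\lambda\,\frac{G(\psi^2)}{N_+(\psi)},\qquad h(t)=\int_{t_*}^tg(t-r)f(r)\,dr .$$
*Then $\psi>0$, and $y_*=-\dot\psi/\psi$ satisfies*
$$\dot y_*=y_*^2-1-h,\qquad y_*(0)=Q(\lambda),\qquad 1<y_*\le1+\frac{\sqrt2\,\lambda}{\Lambda},\qquad y_*(\infty)=1 .$$

*Proof.* The function $f$ has norm $\lambda$ in $L^2(t_*,\infty)$. So $h$ is bounded, square integrable, and positive for $t>0$. The Euler–Lagrange equation is $\ddot\psi=(1+h)\psi$, which gives $\psi>0$ and the Riccati equation. It also shows that
$$y_*(t)=\min_{\chi(t)=1}\int_t^\infty\big[\dot\chi^2+(1+h)\chi^2\big]ds,$$
with minimizer $\psi/\psi(t)$. Hence $y_*>1$ and $y_*(0)=\|\psi\|^2+\lambda N_+(\psi)=Q(\lambda)$.

The trial function $\chi=e^{t-s}$ gives
$$y_*(t)-1\le\int_t^\infty h(s)e^{2(t-s)}ds .$$
The right side tends to zero as $t\to\infty$. By the Cauchy–Schwarz inequality it is at most $\lambda N_e$, where $N_e=\|G(e^{-2s}1_{s>0})\|_{L^2(\mathbb R)}$.

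Finally, the two halves of $e^{-2|s|}$ contribute equally to $N(e^{-|s|})^2$, and the cross term is positive. So $N(e^{-|s|})\ge\sqrt2N_e$. Since $\|e^{-|s|}\|^2=2$, we get $\Lambda N_e\le\sqrt2$. ∎

*Proof of Theorem 1.* Let $\Phi$ be the standard normal distribution function.

**Step 1: entering the well is rare.** Let $0<\lambda<\lambda_0$. By density there is a $\psi$, supported in some $[0,t_1]$, with $\psi(0)=1$ and $\|\psi\|^2+\lambda N_+(\psi)<y_0$. If $T>t_1$, then (4) gives $\sqrt\varepsilon\int\zeta\psi^2\le\|\psi\|^2-y_0<-\lambda N_+(\psi)$. Therefore
$$P(T>t_1)\le e^{-\lambda^2/2\varepsilon}. \tag{5}$$

**Step 2: upper bound on the time in the well.** Let $\Lambda'>\Lambda$. Choose $\phi$, supported in some $[0,L]$, with $\|\phi\|^2<\Lambda'N(\phi)$, and put $Z_j=\int\zeta(t)\phi(t-jL)^2dt$.

The variance of $Z_j$ tends to $N(\phi)^2$, so it exceeds $\|\phi\|^4/\Lambda'^2$ for all $j\ge j_0$. The covariances are nonnegative, and their row sums are at most $(\int\phi^2)\max\phi^2$. So (B) applies to any finite set of the $Z_j$ with $j\ge j_0$, with a single $p$.

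By (4), $T>(j+1)L$ implies $\sqrt\varepsilon Z_j\le\|\phi\|^2$. Hence
$$P\big(T>(j_0+m)L\big)\le\Phi(\Lambda'/\sqrt\varepsilon)^{m/p}\le\exp\!\big[-m\,\Phi(-\Lambda'/\sqrt\varepsilon)/p\big].$$
It follows that $\limsup\varepsilon\ln\langle T^k\rangle\le k\Lambda^2/2$ for every $k$. Hölder's inequality gives $\langle T^n;T>t_1\rangle\le P(T>t_1)^{1-1/k}\langle T^{nk}\rangle^{1/k}$. Letting $k\to\infty$ and using (5),
$$\limsup_{\varepsilon\to0}\varepsilon\ln\langle T^n;T>t_1\rangle\le\tfrac12(n\Lambda^2-\lambda^2). \tag{6}$$
Since $\lambda<\lambda_0$ is arbitrary, this proves the upper bound in (a).

**Step 3: lower bound on the time in the well.** Fix $0<\kappa<1/2$ and put
$$L=\Lambda^2/\kappa^2,\qquad t_\varepsilon=\exp[(1-2\kappa)^2\Lambda^2/2\varepsilon].$$
We claim that, with probability tending to one, no solution of (1) passes from $-1+\kappa$ to $1-\kappa$ during $[0,t_\varepsilon]$.

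Such a passage contains an interval $[t',t'']$ on which $|y|\le1-\kappa$, with $y(t')=-1+\kappa$ and $y(t'')=1-\kappa$. There are two cases.

* If $t''-t'>L$, then $y^2-1\le-\kappa$ forces $\sqrt\varepsilon\int_{t'}^{t'+L}\zeta\ge\kappa L$. The integral has variance at most $L$.
* If $t''-t'\le L$, take $\psi=\exp(-\int_{t'}^t y)$, for which the right side of (4) vanishes. Extend $\psi$ to $\phi\in H^1(\mathbb R)$ by decaying exponentials of unit rate. This adds $\psi(t')^2+\psi(t'')^2$ to the squared norm, so (4) gives $\sqrt\varepsilon\int_{t'}^{t''}\zeta\phi^2\ge(1-\kappa)\|\phi\|^2$. For every deterministic $\phi$ and interval, the variance of $\int_{t'}^{t''}\zeta\phi^2$ is at most $N(\phi)^2\le\|\phi\|^4/\Lambda^2$, because $g\ge0$.

In each case take the supremum over $t'\in[j,j+1]$. In the second case take it also over $t''\le t'+L$ and $\|\phi\|\le1$. Both suprema are bounded by a constant times $\max_{[j,j+L+1]}|\zeta|$, so their means are bounded in $j$. By (A), a passage with $t'\in[j,j+1]$ has probability at most $2\exp[-\Lambda^2(1-\kappa-C\sqrt\varepsilon)^2/2\varepsilon]$. Summing over $j\le t_\varepsilon$ proves the claim.

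**Step 4: entering the well.** Suppose $\lambda_0<\lambda<\sqrt n\Lambda$, and take $f,h,y_*$ from Lemma 1. Then $y_*\le1+\sqrt{2n}<y_F$.

Let $\bar y$ solve the same equation as $y_*$, starting from $y_0<y_*(0)$. The difference $z=y_*-\bar y>0$ obeys $\dot z=z(2y_*-z)\ge z(2-z)$, so $\liminf z\ge2$. Hence $\bar y$ stays below $y_*$, and $\bar y(t_2)<-1+\kappa$ at some time $t_2$.

Now drive the particle with $\sqrt\varepsilon\zeta-h$. With probability tending to one it follows $\bar y$ closely on $[0,t_2]$. After $t_2$, since $h\ge0$, it lies below the solution of (1) that has the same value at $t_2$. By Step 3 it survives until $t_\varepsilon$ with probability tending to one.

This forcing comes from a Cameron–Martin shift of $W$ of norm $\lambda/\sqrt\varepsilon$. Its density is $\exp(\lambda\xi/\sqrt\varepsilon-\lambda^2/2\varepsilon)$, with $\xi$ standard normal. Restricting to $|\xi|\le2$, we obtain for the original process and small $\varepsilon$
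$$P(T\ge t_\varepsilon)\ge\tfrac12\exp\!\big(-\lambda^2/2\varepsilon-2\lambda/\sqrt\varepsilon\big).$$
Multiply by $t_\varepsilon^n$, then let $\kappa\to0$ and $\lambda\downarrow\lambda_0$. This is the lower bound in (a) when $\lambda_0<\sqrt n\Lambda$. Otherwise the lower bound is zero, and it follows from $T\to T_0$ in probability.

**Step 5: the enhancement.** Let $m$ and $H$ be the maximum modulus and the $\frac13$-Hölder seminorm of $\zeta$ on $[0,2T_0]$. Put
$$\Omega=\{\sqrt\varepsilon\,m\le(y_0^2-1)/2\},$$
so that $P(\Omega^c)\le Ce^{-c/\varepsilon}$. Extend $w$ smoothly beyond $T_0$, with $0\le w\le w(0)$ and bounded derivatives.

On $\Omega$, up to time $T$, write $y(t)=y_d(s(t))$. Then $\dot s=1+\sqrt\varepsilon\,\zeta w(s)\in[\frac12,\frac32]$. Hence $T\le2T_0$ and $|T-T_0|\le C\sqrt\varepsilon\,m$. Iterating the equation for $s$ twice gives
$$s(t)=t+\sqrt\varepsilon Z(t)+\varepsilon\int_0^t\zeta\dot wZ\,dr+O(\varepsilon^{3/2}m^3),\qquad Z(t)=\int_0^t\zeta w\,dr .$$
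Solving $s(T)=T_0$,
$$T=T_0-\sqrt\varepsilon Z(T_0)+\varepsilon\Big[(w\zeta Z)(T_0)-\int_0^{T_0}\!\dot w\zeta Z\,dt\Big]+O\big(\varepsilon^{3/2}m^3+\varepsilon^{7/6}m^{4/3}H\big).$$
Since $\langle Z\rangle=0$ and $\langle\zeta Z\rangle=J$, we find
$$\langle T;\Omega\rangle=T_0+\gamma\varepsilon+O(\varepsilon^{7/6}). \tag{7}$$
The error constant depends only on $y_0$, $y_F$ and bounds on the moments and tails of $m$ and $H$. This proves the inequality in (b).

If $y_0>y_c$, choose $\lambda\in(\Lambda,\lambda_0)$ in (6). Then $\langle T;\Omega^c\rangle\le t_1P(\Omega^c)+\langle T;T>t_1\rangle$ is exponentially small, which completes the proof. ∎

Since $y_c^{(2)}>y_c$, there is always a range of initial positions where the mean converges and the variance diverges. Also, by (5), the divergence is carried by exponentially rare trajectories. An average over a fixed number of realizations therefore returns to $T_0$ as $D\to0$, even below $x_c$.

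### 3.2 Dependence of the critical position on color

For a filter $g$, put $q=g$ if $t_*=0$. If $t_*=-\infty$, put $q(u)=\langle\zeta(0)\zeta(u)\rangle$ for $u\ge0$.

**Theorem 2.** *(a) Take two filters with the same $t_*$. If $q_2/q_1$ is nondecreasing and not almost everywhere constant, then $y_c^{(n)}$ is strictly smaller for the second filter, for every $n$.*

*(b) For OU noise, $y_c(\tau)$ is continuous and strictly decreasing, with $y_c(0^+)=2$. As $\tau\to\infty$,*
$$y_c-1\sim(8\tau)^{-1/2}\quad(t_*=0),\qquad\qquad y_c\to\sqrt2\quad(t_*=-\infty).$$

*Proof of (a).* The idea is that the profile for leaving the well decays no faster than $e^{-t}$, while the profile for entering it decays faster. Longer correlations favor the first.

We first show that the infimum defining $\Lambda$ can be restricted to $\phi\ge0$ with $e^t\phi$ nondecreasing. Given any $\phi$, let $\chi$ be the element of least norm in the closed convex set $\{\chi\ge|\phi|\}$. Then $\|\chi\|\le\|\phi\|$ and $N(\chi)\ge N(\phi)$. Nonnegative variations show that $\chi-\ddot\chi\ge0$ as a distribution. So $e^{-t}(\chi+\dot\chi)$ is nonincreasing. It is square integrable on $(0,\infty)$, hence nonnegative, as required.

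Let $\psi$ be the minimizer for $Q(\sqrt n\Lambda)$ with the first filter. By Lemma 1, $e^t\psi$ is strictly decreasing.

Put $\nu_i=\int_0^\infty q_ie^{-2u}du$. Apply Chebyshev's integral inequality with the probability measure $q_1e^{-2u}du/\nu_1$. For $R\ge0$ with $e^{2u}R(u)$ nondecreasing, it gives
$$\frac1{\nu_2}\int_0^\infty q_2R\,du\ \ge\ \frac1{\nu_1}\int_0^\infty q_1R\,du .$$
The inequality is reversed and strict if $e^{2u}R$ is strictly decreasing.

If $t_*=0$, apply this to $R(u)=\phi(r+u)^2$ for $r\in\mathbb R$, and to $R(u)=\psi(r+u)^2$ for $r\ge0$. With $\nu=\nu_2/\nu_1$ we obtain
$$N_2(\phi)\ge\nu N_1(\phi),\qquad N_{+,2}(\psi)<\nu N_{+,1}(\psi).$$
If $t_*=-\infty$, use $N(\phi)^2=2\int_0^\infty qR\,du$ with $R(u)=\int\phi(t)^2\phi(t+u)^2dt$, and the same formula for $\psi$. The same two inequalities follow, with $\nu=(\nu_2/\nu_1)^{1/2}$.

In both cases $\Lambda_2\le\Lambda_1/\nu$, so $\Lambda_2N_{+,2}(\psi)<\Lambda_1N_{+,1}(\psi)$. Using $\psi$ as a trial function for the second filter proves (a).

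*Proof of (b).* For both preparations $q\propto e^{-u/\tau}$, so strict monotonicity follows from (a). Dilating time by $k\ge1$ replaces $\tau$ by $k\tau$, multiplies $N$ and $N_+$ by $\sqrt k$, and changes $\|\cdot\|^2$ by a factor in $[1/k,k]$. This gives continuity.

*Small $\tau$.* The function $\rho=\psi^2$ is bounded by $\|\psi\|^2$ and has total variation at most $2\|\psi\|^2$. Hence $\|G\rho-\rho\|_2\le\sqrt{2\tau}\,\|\psi\|^2$, and the same holds for $\phi$. So $\Lambda$ and $Q$ converge to their values with $G$ replaced by the identity.

In that limit $\Lambda^2=16/3$, by the sharp inequality $\int\phi^4\le\frac3{16}\|\phi\|^4$, whose extremal is $\operatorname{sech}t$ [15]. In Lemma 1 we now have $h\propto\psi^2$ and $\int h^2=\lambda^2$, so $\dot h=-2y_*h$. The quantity $h^2/2-h(y_*^2-1)$ is conserved and vanishes at infinity. Thus $h=2(y_*^2-1)$ and
$$\lambda^2=4\int_1^{Q(\lambda)}(y^2-1)\,dy .$$
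For $\lambda^2=16/3$ this gives $Q=2$.

*Large $\tau$.* The stationary covariance is $e^{-|u|/\tau}/2\tau\le1/2\tau$. This bound and the trial function $e^{-k|t|}$ give
$$2\tau\le\Lambda^2\le\frac{2(1+k^2)^2(1+2k\tau)^2}{k(1+4k\tau)}. \tag{8}$$
Taking $k=\tau^{-1/3}$ shows that $\Lambda^2\sim2\tau$.

For $t_*=0$, the trial function $\psi=e^{-kt}$ gives
$$y_c\le\frac{1+k^2}{2k}+\frac{\Lambda}{2\sqrt k\,(1+2k\tau)}. \tag{9}$$
With $k=1$ this is the required upper bound. The minimizers satisfy $1+\|\psi-e^{-t}\|^2=\|\psi\|^2\le y_c$, so they converge to $e^{-t}$. Fatou's lemma then gives $\liminf\tau N_+(\psi)\ge\|e^{-2r}/2\|_{L^2(0,\infty)}=1/4$. Since $y_c-1\ge\Lambda N_+(\psi)$, the lower bound follows.

For $t_*=-\infty$, we have $2\tau N_+(\psi)^2\le(\int\psi^2)^2$. For minimizers the difference is $O(1/\tau)$, because $\psi\le e^{-t}$. Hence $y_c\to\min_{\psi(0)=1}\int(\dot\psi^2+2\psi^2)=\sqrt2$. ∎

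In the units of [4], with $\eta(0)=0$, the critical position starts from $1.5$ and obeys $x_c-1\sim(9.6\,\tau_c)^{-1/2}$. With stationary noise it stays above $(1+\sqrt2)/2\approx1.207$. The preparation of the noise thus decides whether the divergent interval shrinks to a point.

Formula (9) also gives explicit bounds. For small $\tau$, the trial function $\phi=\operatorname{sech}t$ and the Cauchy–Schwarz inequality in Fourier space give $\Lambda^2\le\frac{16}3(1+\frac45\tau^2)$. For $\eta(0)=0$ we obtain:

| $\tau_c$ | bound on $\Lambda^2$ | $k$ in (9) | result |
|---|---|---|---|
| 1 | $5.72$, from $\operatorname{sech}t$ | 1.6 | $1<x_c<1.30$ |
| 10 | $40/3$, from (8) with $k=1/3$ | 1.3 | $1<x_c<1.11$ |
| 100 | $74.6$, from (8) with $k=1/4$ | 1 | $1<x_c<1.04$ |

The smallest position sampled in [4] was $x_0=1.1$. At $\tau_c=100$ the whole divergent interval lies below it. At $\tau_c=10$ the interval can reach at most $0.01$ beyond it. This accounts for the reported absence of $x_c$. The first row is consistent with the estimate $x_c\simeq1.3$ of [5].

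### 3.3 Strong noise and strong color

**Theorem 3.** *Take OU noise with $\eta(0)=0$, and fix $1<y_0<y_F$. All constants depend only on $y_0$ and $y_F$, and in (a) also on $d_0$.*

*(a) For any $d_0>0$, uniformly in $\tau>0$ and $\varepsilon\ge\max(d_0\tau^2,\tau^{-3})$,*
$$\langle T\rangle\asymp\tau^{1/2}\,(\varepsilon/\tau^2)^{-2/15}.$$

*(b) For all large $\tau$, $\sup_\varepsilon\langle T\rangle\asymp\tau^{1/2}$. Every $\varepsilon$ at which $\langle T\rangle$ exceeds half of this supremum satisfies $\varepsilon\asymp\tau^2$.*

*(c) For all large $\tau$, $\langle T\rangle>T_0$ on the whole interval $0<\varepsilon\le c\tau^{23/4}$, and $\langle T\rangle<T_0$ for $\varepsilon\ge C\tau^{23/4}$.*

Let $B_\theta$ denote the process $dB=-B\,dt/\theta+dW$. When it starts from zero, its maximum modulus on any interval $[0,t]$ is at most twice that of $W$. Its mean passage time from $b_0$ up to a level $L$ is
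$$2\int_{b_0}^Le^{x^2/\theta}\int_{-\infty}^xe^{-z^2/\theta}dz\,dx . \tag{10}$$
For $L\ge0$ this is at most $2\sqrt{\pi\theta}\,e^{L^2/\theta}(L-b_0)$. For $L=0$, $b_0\le-1$ and $\theta\ge1$ it is at least $c\sqrt\theta$.

**Lemma 2.** *Let $\dot X=X^2-\alpha+\beta B_\theta$, with $\theta\ge1$, $0\le\alpha\le\alpha_0$ and $0<\beta\le1$. From any initial state, the mean time for $X$ to reach $+\infty$ is at most*
$$C\sqrt\theta\;e^{C/(\beta^2\theta)}\big(\beta^{-1}+|B_\theta(0)|\big),\qquad C=C(\alpha_0).$$

*Proof.* Take $L=C_1/\beta$ with $C_1$ large. If $B_\theta\ge L$ at some time, then with probability at least $1/2$ we have $\beta B_\theta\ge\alpha+\pi^2$ throughout the next unit of time. In that case $\dot X\ge X^2+\pi^2$, and $X$ explodes within that unit, whatever its initial value.

After each such attempt, wait until $B_\theta\ge L$ again. At the end of an attempt the mean of $\max(L-B_\theta,0)$ is at most $C/\beta$. Bound the waiting times by (10) and sum the geometric series. ∎

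*Proof of Theorem 3(a).* Put $d=\varepsilon/\tau^2$, so that $\sqrt\varepsilon\,\zeta=\sqrt d\,B_\tau$. Rescale by $\delta=d^{-1/5}$, $t=\delta s$ and $X=\delta y$. Then
$$X'=X^2-\delta^2+B_\theta(s),\qquad X(0)=y_0\delta,\qquad B_\theta(0)=0,\qquad\theta=\tau/\delta .$$
The hypotheses say that $\theta\ge1$ and $\delta\le\delta_0:=d_0^{-1/5}$. Let $S=T/\delta$ be the passage time of $X$ at $y_F\delta$. Since $\delta^{7/6}\sqrt\theta=\tau^{1/2}d^{-2/15}$, it suffices to prove
$$\langle S\rangle\asymp\delta^{1/6}\sqrt\theta . \tag{11}$$

We need one consequence of (D). Split $[0,s]$ into the intervals $[2^{-k-1}s,2^{-k}s]$. The oscillation of $W$ on the $k$-th interval is independent of $A_{2^{-k-1}s}(z)$, an event that contains $A_s(z)$. So for $s\le1$,
$$\Big\langle\max_{[0,s]}|W|;\,A_s(z)\Big\rangle\le C\sum_{k\ge0}(2^{-k}s)^{1/2}\,z^{1/6}(2^{-k}s)^{-1/4}\le Cz^{1/6}. \tag{12}$$

*Upper bound.* If $S>s$ and $s\le1$, then $\int_0^rB_\theta<(y_F-y_0+\delta_0)\delta$ for all $r\le s$. On $[0,1]$ the law of $B_\theta$ has density
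$$\exp\Big[\frac{1-B(1)^2}{2\theta}-\frac1{2\theta^2}\int_0^1B^2\Big]\le e^{1/2}$$
with respect to Wiener measure. By (D) and (12),
$$P(S>s)\le C\delta^{1/6}s^{-1/4},\qquad\big\langle1+|B_\theta(1)|;\,S>1\big\rangle\le C\delta^{1/6}.$$
Integrate the first bound over $s\le1$. Then use the Markov property at $s=1$ and Lemma 2 with $\beta=1$. This gives $\langle S\rangle\le C\delta^{1/6}\sqrt\theta$.

*Lower bound.* The velocity $V=X'$ satisfies
$$dV=\mu\,ds+dW,\qquad\mu=2XV-\frac{V-X^2+\delta^2}{\theta},\qquad V(0)=(y_0^2-1)\delta^2 .$$
Choose $s_0\in(0,1]$, independent of $\delta\le\delta_0$, such that $V(0)s_0\le z:=(y_F-y_0)\delta/2$.

First consider the reference process $V=V(0)+W$, $X'=V$. On $A_{s_0}(z)$ it satisfies $X<y_F\delta$ up to time $s_0$. For a large constant $C_2$, the event
$$E=\Big\{W(s_0)\le-C_2,\ \int_0^{s_0}W\le-C_2\Big\}$$
implies $X(s_0)\le0$ and $V(s_0)\le-1-\delta_0^2$. Both events are decreasing in $W$, so (C) and (D) give $P(A_{s_0}(z)\cap E)\ge c\delta^{1/6}$. By (12) and Markov's inequality, this remains true, with a smaller $c$, if we also require $\max_{[0,s_0]}|W|\le M$ for a large constant $M$.

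On this last event $X$ and $V$ are uniformly bounded. The Girsanov exponent $\int\mu\,dV-\frac12\int\mu^2ds$ is then bounded as well. Indeed, with the polynomial $\Psi(X,V)=\int_0^V\mu(X,v)\,dv$, Itô's formula gives
$$\int_0^{s_0}\mu\,dV=[\Psi]_0^{s_0}-\int_0^{s_0}\big(V\partial_X\Psi+\tfrac12\partial_V\mu\big)ds .$$
So, with probability at least $c\delta^{1/6}$, the true process survives to $s_0$ with $X(s_0)\le0$ and $B_\theta(s_0)=V-X^2+\delta^2\le-1$.

From then on $X$ cannot cross zero until $B_\theta$ does. By (10) this takes a mean time of at least $c\sqrt\theta$. This proves (11).

*Proof of (b).* Let $d\le1$ and $\tau\ge1$, and take $\Omega$ from Step 5. On $\Omega$ we have $T\le2T_0$, and $P(\Omega^c)\le Ce^{-c/d}$ uniformly in $\tau$. On $\Omega^c$ apply Lemma 2 at time $2T_0$, with $\beta=\sqrt d$ and $\theta=\tau$. The Cauchy–Schwarz inequality gives
$$\langle T\rangle\le2T_0+C\sqrt\tau\,d^{-1/2}e^{C/(d\tau)-c/d}\le2T_0+C'\sqrt\tau\,e^{-c'/d},$$
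where the last step holds for all large $\tau$. Together with (a) for $d\ge1$, this proves (b).

*Proof of (c).* Apply (7) with $(\varepsilon,\zeta)$ replaced by $(d,B_\tau)$. For $\tau\ge1$ the bounds on $m$ and $H$ are uniform in $\tau$. Also $\langle B_\tau(t)B_\tau(r)\rangle\ge e^{-2T_0}\min(t,r)$ on $[0,T_0]^2$, so $\gamma$ is bounded below. Hence $\langle T\rangle>T_0$ for $0<d\le d_0$, with $d_0$ independent of $\tau$.

For $d\ge d_0$ and large $\tau$, part (a) gives $\langle T\rangle>T_0$ if $d\le c\tau^{15/4}$, and $\langle T\rangle<T_0$ if $d\ge C\tau^{15/4}$. Since $\varepsilon=d\tau^2$, (c) follows. ∎

The two factors in (11) have a simple meaning. The particle must first miss the absorbing boundary, which is a persistence event of integrated Brownian motion. It is then held until the noise changes sign.

For white noise and finite $y_F$, the quadrature formula gives $\langle T\rangle\asymp\varepsilon^{-2/3}$ at large $\varepsilon$. Any nonzero correlation time changes the asymptotic slope to $-2/15$. This agrees with the flattening seen in [4,5], and together with (b) it produces the large exponent $23/4$ behind the very wide NES region.

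## 4 Conclusions

In the cubic potential, colored noise enhances the mean escape time from every unstable initial position. The comparison with white noise is as follows.

1. The critical position exists at every correlation time and is given by (2) and (3). It decreases strictly with color. Its apparent disappearance is explained by its passage below the positions sampled.
2. For noise started at zero, $x_c$ approaches the barrier top as $\tau_c^{-1/2}$. For stationary noise it stays a finite distance away.
3. For noise started at zero and strong color, the maximum grows as $\tau_c^{1/2}$ and moves as $\tau_c^2$. The tail decays as $D^{-2/15}$, and the NES region reaches $D\asymp\tau_c^{23/4}$.

Theorem 3 determines exponents but not prefactors, and we have not proved that the maximum is unique. The upper bound at $x_0=x_c$ itself controls only the exponential rate, which is zero. Statement 2 can be tested by letting the noise equilibrate before the particle is released: for the parameters of [4], the divergent regime must then include all of $1<x_0\le1.2$, at every correlation time.
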